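\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Nonuniqueness of stationary KPZ evolutions]{Nonuniqueness of stationary KPZ evolutions\\ on nonamenable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the one force--one solution principle for the KPZ and stochastic Burgers equations fails on every nonamenable unimodular transitive graph as soon as the Lyapunov exponent is negative. Stationary solutions growing at the Lyapunov rate exist at all temperatures. They are unique up to constants in weak disorder, while for negative exponent almost every force carries a continuum of them. We construct them as stable superpositions of weighted time averages of the flat solution.
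\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an infinite, connected, locally finite graph whose automorphism group $\Gamma$ is transitive and unimodular, for instance a Cayley graph. We study on $G$ the KPZ equation
\begin{equation}\label{eq:KPZ}
\dif h_t(x)=\Big[\sum_{y}P(x,y)\big(\e^{h_t(y)-h_t(x)}-1\big)-\tfrac12\beta^2\Big]\dif t+\beta\,\dif B_t(x).
\end{equation}
Here $P$ is the kernel of simple random walk, $\beta>0$, and the \emph{force} $B=(B(x))_{x\in G}$ consists of independent two-sided standard Brownian motions. Throughout, $G$ is \emph{nonamenable}, which means that
\[
\gamma:=1-\|P\|_{\ell^2(G)\to\ell^2(G)}>0.
\]
The \emph{velocity} $\nabla h_t(x,y)=h_t(y)-h_t(x)$, defined on edges, solves a discrete stochastic Burgers equation, and $Z=\e^h$ solves the stochastic heat equation
\begin{equation}\label{eq:SHE}
\dif Z_t=\Delta Z_t\,\dif t+\beta Z_t\,\dif B_t,\qquad \Delta=P-I.
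\end{equation}
Let $K_{s,t}$ be the solution operator of \eqref{eq:SHE}, fix a vertex $o$, and put
\[
W_T=K_{-T,0}\one,\qquad \lambda=\lim_{T\to\infty}\frac1T\E\log W_T(o)\le0.
\]
We speak of \emph{weak disorder} if the martingale $W_T(o)$ is uniformly integrable, and then write $W_\infty=\lim W_T$. Weak disorder implies $\lambda=0$ and holds for small $\beta$, while $\lambda\to-\infty$ as $\beta\to\infty$ (Lemma~\ref{lem:phases}).

Write $(\theta_tB)_s=B_{t+s}-B_t$. A \emph{stationary solution with speed $\mu$} is a random function $Y\colon G\to(0,\infty)$, defined jointly with $B$, such that
\begin{enumerate}
\item[(S1)] the pair $(Y,B|_{(-\infty,0]})$ is independent of $B|_{[0,\infty)}$;
\item[(S2)] the law of $(B,Y)$ is $\Gamma$-invariant;
\item[(S3)] $(\theta_tB,\e^{-\mu t}K_{0,t}Y)$ has the same law as $(B,Y)$ for every $t\ge0$.
\end{enumerate}
By Kolmogorov's extension theorem, $\log Y$ is then the time-zero value of a solution $h$ of \eqref{eq:KPZ}, defined for all real times, such that $h_t-\mu t$ is stationary in space and time. Our main result is as follows.

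\begin{thm}\label{thm:main}
For every $\beta>0$ there are stationary solutions with speed $\lambda$, and there are none with smaller speed.
\begin{enumerate}
\item[(i)] In weak disorder, every stationary solution with speed $\lambda$ is a spatially constant multiple of $W_\infty$.
\item[(ii)] If $\lambda<0$, there is a stationary solution $Y$ with speed $\lambda$ such that the conditional law of $\nabla\log Y$ given $B$ almost surely has no atoms. Moreover, $\nabla\log W_T$ does not converge in probability as $T\to\infty$.
\end{enumerate}
\end{thm}

Fixing the speed plays the role that fixing the mean velocity plays on $\mathbf R^d$, and $\lambda$ is the speed selected by flat initial data. The sign of $\lambda$ is also the exact criterion for two solutions with the same force to synchronize. For a random field $F$ on $G$ with invariant law, let
\[
\Dir(F)=\frac12\sum_yP(o,y)\,\E\big(F(y)-F(o)\big)^2.
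\]

\begin{thm}\label{thm:sync}
Let $h$ and $\tilde h$ solve \eqref{eq:KPZ} with the same force. Suppose that $h_0=0$, and that $\tilde h_0$ is independent of $B$ with i.i.d., bounded, nondeterministic entries. There are constants $0<c<C<\infty$, depending only on $\beta$, $\gamma$ and the law of $\tilde h_0(o)$, such that
\[
c|\lambda|\le\liminf_{T\to\infty}\frac1T\int_0^T\Dir(\tilde h_t-h_t)\,\dif t
\le\limsup_{T\to\infty}\frac1T\int_0^T\Dir(\tilde h_t-h_t)\,\dif t\le C|\lambda|.
\]
\end{thm}

At low temperature, the force does not even single out one member of the continuum in Theorem~\ref{thm:main}(ii).

\begin{thm}\label{thm:noselection}
If $Y$ is a stationary solution with speed $\mu<-\gamma$, then $\nabla\log Y$ is not almost surely equal to a function of $B$. In particular, this applies to all stationary solutions with speed $\lambda$ when $\beta$ is large.
\end{thm}

The \emph{one force--one solution principle} asserts that the history of the force determines a unique stationary velocity field, and that this field attracts other solutions. It is known on tori \cite{Sin91,EKMS00,GIKP05}, for several forcings on the line \cite{BCK14,BL19}, and in dimensions $d\ge3$ when the forcing is weak \cite{Kif97,HKN26}. Its validity in strong disorder beyond one dimension is a central question of the subject. Bakhtin and Khanin \cite[Conjecture~1]{BK18} conjecture that it holds on $\mathbf R^d$ for all $d$ and at every strength of the forcing. The theorems above answer the question, negatively and with the exact threshold for synchronization, on all nonamenable unimodular transitive graphs.

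Such graphs are the customary model of an infinite-dimensional substrate, and growth on them has been simulated in connection with the upper critical dimension of KPZ \cite{Sab13,Oli21}. The disorder regimes of polymers on general graphs were studied in \cite{CSZ21}, and the second moment transition on hyperbolic space in \cite{GO25}. At weak noise, Chen \cite{Che26} relates invariant fields to bounded harmonic functions; the fields coming from nonconstant harmonic functions do not satisfy (S2). We know of no earlier result on stationary solutions in strong disorder in this setting.

The closest precedent for Theorem~\ref{thm:main}(ii) is the polymer on a \emph{branching} tree \cite{DS88}, in which paths never meet again after they separate. The partition function then obeys an exact recursion with independent terms. At low temperature its fixed points are stable mixtures \cite{DL83}, which are not functions of the environment; see \cite{AB05} for this notion of endogeny. No such recursion exists for \eqref{eq:SHE}, even when $G$ is a tree, because walks on $G$ do meet again.

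Three questions are left open. We prove nothing about the Euclidean conjecture of \cite{BK18}. We do not decide uniqueness at values of $\beta$ for which $\lambda=0$ but weak disorder fails, although Theorem~\ref{thm:sync} does cover them; see \cite{JL24} for that regime on $\mathbf Z^d$. Finally, we do not know whether Theorem~\ref{thm:noselection} extends to speeds in $[-\gamma,0)$.

\subsection*{Plan of the proof and organization of the paper}

When $\lambda<0$, the endpoint distribution of the polymer has atoms. The height $\log W_T(o)$ therefore responds by an amount of order one to the force near time $-T$, however large $T$ is. This alone says nothing about the velocity, since neighboring vertices might respond identically. On a nonamenable graph they cannot: a Poincar\'e inequality, proved in Section~\ref{sec:poincare}, bounds the variance of any invariant function of the force by its mean square gradient. Applied to differences of solutions, it gives Theorem~\ref{thm:sync} in Section~\ref{sec:sync}. Combined with the a priori gradient bounds of Section~\ref{sec:moments}, it also gives compactness.

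The main difficulty is to turn this sensitivity into stationary solutions with speed exactly $\lambda$. The correction $\lambda T-\E\log W_T(o)$ is only known to be $o(T)$, so an ordinary time average need not have a constant speed. A linear average of the $W_T$ could erase the randomness that we want to keep. In Section~\ref{sec:construction} we instead sample $T$ from weights of the kind introduced by Patterson \cite{Pat76}. The limit is not stationary, but its conditional moments of a small order $\alpha$ are. An $\alpha$-stable superposition, a device from \cite{DL83}, depends only on those moments. It is thus exactly stationary, and it retains the randomness. Sections~\ref{sec:weak} and~\ref{sec:lowtemp} contain the proofs of Theorem~\ref{thm:main}(i) and Theorem~\ref{thm:noselection}.

\subsection*{Notation}

We write $p_t=\e^{t\Delta}$ for the heat kernel and $\langle f,g\rangle=\sum_xf(x)g(x)$. Spaces of functions on vertices or edges carry the product topology. Unimodularity is used only through the mass transport principle \cite[Chapter~8]{LP16}: if $f\colon G\times G\to[0,\infty]$ is invariant under the diagonal action of $\Gamma$, then
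\begin{equation}\label{eq:MTP}
\sum_yf(o,y)=\sum_yf(y,o).
\end{equation}

\section{Well-posedness}\label{sec:wellposed}

Let $X$ be the walk with generator $\Delta$, with expectation $\mathrm E_x$. For $s<t$, the solution operator of \eqref{eq:SHE} has the strictly positive kernel
\begin{equation}\label{eq:FK}
K_{s,t}(x,y)=\mathrm E_x\Big[\exp\Big\{\beta\int_s^t\dif B_r(X_{t-r})-\tfrac12\beta^2(t-s)\Big\};\,X_{t-s}=y\Big];
\end{equation}
see \cite{CM94}. It depends only on the increments of $B$ in $[s,t]$, and $K_{r,t}=K_{s,t}K_{r,s}$ for $r<s<t$. Also $\E K_{s,t}=p_{t-s}$, and by reversibility $K_{s,t}$ has the same law as its transpose. The flat solution $Z_t=K_{0,t}\one$ has the same law as $W_t$.

We record two consequences of Jensen's inequality. First, let $J$ be the average of the exponential in \eqref{eq:FK} against any probability measure on paths that is independent of the increments in $[s,t]$. Then
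\begin{equation}\label{eq:pathmoments}
\E J=1,\qquad \E J^k\le\e^{k(k-1)\beta^2(t-s)/2}\quad\text{for }k\notin(0,1).
\end{equation}
In particular $Z_t(x)$ has all positive and negative moments, which justifies taking expectations in It\^o's formula below. Second, for $q\in(0,1)$,
\begin{equation}\label{eq:fractional}
\E K_{0,t}(x,y)^q\le p_t(x,y)^q,\qquad \sum_yp_t(x,y)^q<\infty.
\end{equation}
The sum converges because the number of jumps is Poisson and balls grow at most exponentially.

Define the endpoint distribution, the overlap and the mean height by
\[
\nu_T=\frac{K_{-T,0}(o,\cdot)}{W_T(o)},\qquad R_T=\E\langle\nu_T,\nu_T\rangle\le1,\qquad a(T)=\E\log W_T(o).
\]
By \eqref{eq:FK}, $W_T(o)$ is a continuous martingale in $T$, for the filtration of the force on $[-T,0]$. The derivative of its bracket is $\beta^2\sum_yK_{-T,0}(o,y)^2$. It\^o's formula gives
\begin{equation}\label{eq:semimart}
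\log W_T(o)=M_T-\tfrac12A_T,\qquad A_T=\beta^2\int_0^T\langle\nu_r,\nu_r\rangle\,\dif r,
\end{equation}
where $M$ is a martingale with bracket $A$. This is the usual link between free energy and overlap; compare \cite{CSY03}. Thus
\begin{equation}\label{eq:overlap}
a(T)=-\tfrac12\beta^2\int_0^TR_r\,\dif r.
\end{equation}
Finally, $W_{T+S}(o)=W_T(o)\langle\nu_T,W_S\circ\theta_{-T}\rangle$, so $a$ is superadditive by Jensen's inequality. Hence $\lambda=\sup_Ta(T)/T$ exists, and
\begin{equation}\label{eq:D}
D(T):=\lambda T-a(T)
\end{equation}
is nonnegative, Lipschitz, and $o(T)$ as $T\to\infty$.

\section{The Poincar\'e inequality}\label{sec:poincare}

Call a random field $F$ on $G$ a \emph{factor} if it is a measurable function of i.i.d.\ labels attached to the vertices, and the joint law of the labels and $F$ is $\Gamma$-invariant. The following spectral gap is known; see Lyons and Nazarov \cite{LN11} for Cayley graphs. We give a short proof that covers our setting.

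\begin{lem}\label{lem:poincare}
If $F$ is a factor and $\E F(o)^2<\infty$, then
\[
\gamma\Var F(o)\le\Dir(F)\le2\Var F(o).
\]
\end{lem}

\begin{proof}
The upper bound holds because $F(y)$ and $F(o)$ have the same law. For the lower bound, realize the labels as functions of independent Brownian motions $(b_s(z))_{s\in[0,1]}$, one for each vertex $z$. The martingale representation theorem gives
\[
F(x)=\E F(o)+\sum_z\int_0^1f_s(x,z)\,\dif b_s(z).
\]
The integrands are unique, so $\E\int_0^1f_s(x,z)f_s(x',z)\,\dif s$ is a $\Gamma$-invariant function of $(x,x',z)$. By It\^o's isometry and \eqref{eq:MTP},
\begin{align*}
\Var F(o)&=\sum_z\E\int_0^1f_s(o,z)^2\,\dif s=\E\int_0^1\sum_xf_s(x,o)^2\,\dif s,\\
\Dir(F)&=\frac12\sum_{z,y}P(o,y)\,\E\int_0^1\big(f_s(y,z)-f_s(o,z)\big)^2\dif s\\
&=\E\int_0^1\frac12\sum_{x,y}P(x,y)\big(f_s(y,o)-f_s(x,o)\big)^2\dif s.
\end{align*}
The last integrand is $\langle g,(I-P)g\rangle$ with $g=f_s(\cdot,o)$, and this is at least $\gamma\langle g,g\rangle$.
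\end{proof}

\section{Pointwise moment bounds}\label{sec:moments}

The mean height cannot increase, and this limits the mean of the nonlinear term in \eqref{eq:KPZ}. This way of bounding the velocity is due to \cite{DGR21} on the line and was used in dimensions two and three in \cite{Dun20}; it is akin to the argument of Dekking and Host \cite{DH91}. We also apply it to fractional moments, and then use the iteration of \cite{GM83,AS94}. Put $q_*=\min\{1,\sqrt{8\gamma}/\beta\}$.

\begin{prop}\label{prop:moments}
For all $T\ge0$,
\begin{equation}\label{eq:cosh}
\sum_yP(o,y)\,\E\cosh\big(\nabla\log W_T(o,y)\big)\le1+\tfrac12\beta^2,\qquad \Var\log W_T(o)\le\frac{\beta^2}{2\gamma}.
\end{equation}
For each $q\in(0,q_*)$ there is $C_q<\infty$ such that, for all $T\ge0$,
\begin{equation}\label{eq:reverse}
\E W_T(o)^q\le C_q\,\e^{qa(T)}.
\end{equation}
\end{prop}

\begin{proof}
We may work with $Z_t$, which is a factor of $B$, in place of $W_t$. By \eqref{eq:KPZ} and \eqref{eq:overlap},
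\[
\sum_yP(o,y)\,\E\frac{Z_t(y)}{Z_t(o)}-1-\tfrac12\beta^2=a'(t)\le0.
\]
By \eqref{eq:MTP}, the sum is unchanged when the ratio is inverted. Averaging the two expressions gives the first bound in \eqref{eq:cosh}. As $\cosh u\ge1+u^2/2$, we get $\Dir(\log Z_t)\le\beta^2/2$, and Lemma~\ref{lem:poincare} gives the second.

Let $m(q)=\E Z_t(o)^q$ with $q\in(0,1)$. This is nonincreasing in $t$, since $W_t(o)^q$ is a supermartingale. It\^o's formula for \eqref{eq:SHE} therefore yields
\begin{equation}\label{eq:qIto}
\E\big[Z_t(o)^{q-1}\Delta Z_t(o)\big]\le\tfrac12(1-q)\beta^2m(q).
\end{equation}
By \eqref{eq:MTP}, the left side equals
\[
\frac12\sum_yP(o,y)\,\E\big[(Z_t(o)^{q-1}-Z_t(y)^{q-1})(Z_t(y)-Z_t(o))\big].
\]
For $u,v>0$, the Cauchy--Schwarz inequality gives the Stroock--Varopoulos bound
\[
(u^{q-1}-v^{q-1})(v-u)=(1-q)(v-u)\int_u^vz^{q-2}\,\dif z\ge\frac{4(1-q)}{q^2}\big(v^{q/2}-u^{q/2}\big)^2.
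\]
So \eqref{eq:qIto} implies $\Dir(Z_t^{q/2})\le\frac18q^2\beta^2m(q)$. With $\kappa=q^2\beta^2/(8\gamma)$, Lemma~\ref{lem:poincare} turns this into
\[
m(q)-m(q/2)^2\le\kappa\,m(q).
\]
If $q<q_*$, then $\kappa<1$, and iteration gives
\[
m(q)\le m(2^{-n}q)^{2^n}\prod_{j=0}^{n-1}(1-4^{-j}\kappa)^{-2^j}\le\e^{2\kappa/(1-\kappa)}\,m(2^{-n}q)^{2^n}.
\]
Since $m(r)^{1/r}\to\e^{a(t)}$ as $r\downarrow0$, we obtain \eqref{eq:reverse} by letting $n\to\infty$.
\end{proof}

The next lemma shows that both cases of Theorem~\ref{thm:main} occur.

\begin{lem}\label{lem:phases}
Weak disorder holds if $\beta^2<2\gamma$. In weak disorder, $\log W_T(o)$ is bounded in $L^2$, $\lambda=0$, and $W_\infty$ is a stationary solution with speed $0$. As $\beta\to\infty$, we have $\lambda\to-\infty$.
\end{lem}

\begin{proof}
By It\^o's formula and Lemma~\ref{lem:poincare},
\[
\frac{\dif}{\dif t}\E Z_t(o)^2=\beta^2\E Z_t(o)^2-2\Dir(Z_t)\le(\beta^2-2\gamma)\E Z_t(o)^2+2\gamma.
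\]
Thus $W_T(o)$ is bounded in $L^2$ if $\beta^2<2\gamma$.

In weak disorder, $\E W_T(o)^q\ge\E W_\infty(o)^q>0$ for $q<q_*$, so $a$ is bounded by \eqref{eq:reverse}. Together with \eqref{eq:cosh}, this bounds $\log W_T(o)$ in $L^2$. Hence $W_\infty>0$ and $\lambda=0$. The identity $K_{0,t}W_T=W_{T+t}\circ\theta_t$ passes to the limit in $L^1$, which gives (S3). Properties (S1) and (S2) are clear.

For the last claim, let $\sigma=\sum_y\E K_{0,1}(o,y)^{1/2}$. Subadditivity of the square root gives $\E W_n(o)^{1/2}\le\sigma^n$, so $\lambda\le2\log\sigma$. The paths with at most $N$ jumps contribute at most $\exp\{\beta H_N-\beta^2/2\}$ to $K_{0,1}(o,y)$, where $H_N$ is a finite random variable not depending on $\beta$. The remaining paths contribute a term whose mean tends to $0$ as $N\to\infty$, uniformly in $\beta$. Thus $K_{0,1}(o,y)\to0$ in probability as $\beta\to\infty$. Its mean is at most $1$, so $\E K_{0,1}(o,y)^{1/2}\to0$. By \eqref{eq:fractional} and dominated convergence, $\sigma\to0$.
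\end{proof}

\section{Loss of synchronization}\label{sec:sync}

\begin{proof}[Proof of Theorem~\ref{thm:sync}]
Let $\xi=\tilde h_0$, suppose $|\xi|\le L$, and put $v=\Var\e^{\xi(o)}>0$. The field $F=\tilde h_t-h_t$ is a factor of $(B,\xi)$. We have $F(o)=\log\langle\nu,\e^\xi\rangle$, where $\nu=K_{0,t}(o,\cdot)/Z_t(o)$ is independent of $\xi$ and has the law of $\nu_t$.

Given $\nu$, the variable $\langle\nu,\e^\xi\rangle$ lies in $[\e^{-L},\e^L]$, and has mean $\E\e^{\xi(o)}$ and variance $v\langle\nu,\nu\rangle$. On this interval, the derivative of the logarithm lies between $\e^{-L}$ and $\e^L$. Therefore
\[
\e^{-2L}vR_t\le\E\Var(F(o)\mid\nu)\le\Var F(o)\le\E\big(F(o)-\log\E\e^{\xi(o)}\big)^2\le\e^{2L}vR_t.
\]
Lemma~\ref{lem:poincare} gives
\[
\gamma\e^{-2L}vR_t\le\Dir(\tilde h_t-h_t)\le2\e^{2L}vR_t.
\]
By \eqref{eq:overlap}, the time average of $R_t$ tends to $2|\lambda|/\beta^2$.
\end{proof}

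In the next section we need the analogous lower bound when the starting time, rather than the initial condition, is changed.

\begin{lem}\label{lem:increment}
For all $T,s\ge0$,
\[
\Dir(\log W_{T+s}-\log W_T)\ge\gamma\Big(|\lambda|s+D(T+s)-D(T)-\tfrac14\beta^4s^2\Big).
\]
\end{lem}

\begin{proof}
By \eqref{eq:semimart}, $\log W_{T+s}(o)-\log W_T(o)=M'-A'/2$, where $M'$ and $A'$ are the increments of $M$ and $A$ over $[T,T+s]$. We have $0\le A'\le\beta^2s$ and
\[
\Var M'=\E A'=2\big(a(T)-a(T+s)\big)=2\big(|\lambda|s+D(T+s)-D(T)\big).
\]
Now use $\Var(M'-A'/2)\ge\frac12\Var M'-\Var(A'/2)$ and Lemma~\ref{lem:poincare}.
\end{proof}

\section{Proof of existence and nonuniqueness}\label{sec:construction}

Throughout this section, we fix exponents $0<\alpha<q<q_*$. The stationary solution will be built from the field provided by the following proposition.

\begin{prop}\label{prop:conformal}
There is a random function $V\colon G\to(0,\infty)$ that satisfies \textup{(S1)} and \textup{(S2)}, has $\E V(o)^q<\infty$, and has the following properties.
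\begin{enumerate}
\item[(a)] For finitely supported $\varphi\colon G\to[0,\infty)$, let $L_\varphi(B)=\E[\langle\varphi,V\rangle^\alpha\mid B]$. Then for every $t\ge0$, almost surely,
\begin{equation}\label{eq:conformal}
\E\big[\langle\varphi,\e^{-\lambda t}K_{0,t}V\rangle^\alpha\bigm|B\big]=L_\varphi(\theta_tB).
\end{equation}
\item[(b)] If $\lambda<0$, then the conditional law of $\nabla\log V$ given $B$ is almost surely not a point mass, and $\nabla\log W_T$ does not converge in probability.
\end{enumerate}
\end{prop}

We first deduce the existence and nonuniqueness statements of Theorem~\ref{thm:main}. The proposition is proved in Subsection~\ref{subsec:weights}.

\subsection{Stable superposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, except for part (i)]
Given $B$, let $V_1,V_2,\ldots$ be independent samples from the conditional law of $V$. Let $\tau_1<\tau_2<\cdots$ be the points of an independent unit rate Poisson process on $(0,\infty)$, and put
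\[
Y=\sum_{i\ge1}\tau_i^{-1/\alpha}V_i.
\]
Let $c_\alpha=\int_0^\infty(1-\exp\{-s^{-1/\alpha}\})\,\dif s$, which is finite because $\alpha<1$. By the Laplace functional of a Poisson process, every $B$-measurable $\varphi\colon G\to[0,\infty)$ satisfies
\begin{equation}\label{eq:Laplace}
\E\big[\e^{-\langle\varphi,Y\rangle}\bigm|B\big]=\exp\big\{-c_\alpha\E[\langle\varphi,V\rangle^\alpha\mid B]\big\}.
\end{equation}
Taking $\varphi=\delta\one_{\{x\}}$ and letting $\delta\downarrow0$ shows that $Y(x)<\infty$. Clearly $Y>0$.

The conditional law of $V$ given $B$ is $\Gamma$-equivariant and depends only on $B|_{(-\infty,0]}$. The same is then true of $Y$, so $Y$ satisfies (S1) and (S2). For deterministic, finitely supported $\varphi\ge0$, apply \eqref{eq:Laplace} to $\e^{-\lambda t}K_{0,t}^{\mathsf T}\varphi$ and use \eqref{eq:conformal}:
\[
\E\big[\e^{-\langle\varphi,\e^{-\lambda t}K_{0,t}Y\rangle}\bigm|B\big]=\e^{-c_\alpha L_\varphi(\theta_tB)},\qquad
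\E\big[\e^{-\langle\varphi,Y\rangle}\bigm|B\big]=\e^{-c_\alpha L_\varphi(B)}.
\]
Laplace transforms determine laws, and $\theta_t$ preserves the law of $B$. So (S3) holds with $\mu=\lambda$.

Suppose now that $\lambda<0$. Condition on $B$, and fix a positive function $y$ on $G$. By Proposition~\ref{prop:conformal}(b), there is almost surely a first index $i$ for which $V_i$ is not proportional to $y$. Condition further on all the $V_j$ and on $(\tau_j)_{j\ne i}$. Then $\tau_i$ is uniformly distributed on an interval, and $Y=Y'+\tau_i^{-1/\alpha}V_i$ with $Y'$ fixed. This sum is proportional to $y$ for at most one value of $\tau_i$, since otherwise $V_i$ would be proportional to $y$. Hence $\Prob(\nabla\log Y=\nabla\log y\mid B)=0$ for every $y$. Together with the last assertion of Proposition~\ref{prop:conformal}(b), this proves (ii).

Finally, let $Y$ be any stationary solution, with speed $\mu$. Then $K_{0,t}Y(o)=Z_t(o)\langle\nu,Y\rangle$, where $\nu$ is a random probability measure independent of $Y$. Choose $\delta>0$ with $\Prob(Y(o)<\delta)\le1/4$. By Markov's inequality, $\langle\nu,Y\rangle\ge\delta/2$ with probability at least $1/2$. The families $\log K_{0,t}Y(o)-\mu t$ and $\log Z_t(o)-a(t)$ are tight, by (S3) and \eqref{eq:cosh}. So $\mu t\ge a(t)-C$ for a constant $C$, and $\mu\ge\lambda$.
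\end{proof}

\subsection{Weighted time averages}\label{subsec:weights}

Recall the function $D$ from \eqref{eq:D}. For $\eps\in(0,1)$, choose $n\ge\eps^{-2}$ so large that $\alpha D\le\eps n/2$ on $[n,n+1]$. This is possible because $D(T)=o(T)$. Define a probability density on $[0,\infty)$ by
\[
\pi_\eps(T)=N_\eps^{-1}\exp\{-\eps|T-n|-\alpha D(T)\}.
\]
Integrating over $[n,n+1]$ gives $N_\eps\ge\e^{-\eps-\eps n/2}$. As $D\ge0$, for fixed $t$ and small $\eps$ we have
\begin{equation}\label{eq:escape}
\sup_{T\le t}\pi_\eps(T)\le\e^{\eps(t+1)-\eps n/2}\xrightarrow[\eps\downarrow0]{}0.
\end{equation}
Directly from the definition, for all $T,t\ge0$,
\begin{equation}\label{eq:quasi}
\e^{-\eps t}\pi_\eps(T+t)\le\pi_\eps(T)\,\e^{-\alpha(D(T+t)-D(T))}\le\e^{\eps t}\pi_\eps(T+t).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:conformal}]
Let $\widehat W_T=\e^{-a(T)}W_T$. Let $T_\eps$ have density $\pi_\eps$ and be independent of $B$, and put $V^\eps=\widehat W_{T_\eps}$. By Proposition~\ref{prop:moments}, $\log V^\eps(x)$ has mean zero and bounded variance, and $\E V^\eps(x)^q\le C_q$. Hence $(B,V^\eps)$ converges in law, along a sequence $\eps\downarrow0$, to a pair $(B,V)$ with $V$ positive and finite. (Keeping the force in the limit is the metastate construction of \cite{AW90,NS97}.) Properties (S1) and (S2) and the bound $\E V(x)^q\le C_q$ pass to the limit.

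All limits below are taken along this sequence. Since the law of $B$ does not vary, the convergence is stable \cite{JM81}. That is,
\begin{equation}\label{eq:stable}
\E f(B,V^\eps)\to\E f(B,V)
\end{equation}
for each bounded $f$ that is measurable in its first argument and continuous in its second. Boundedness may be replaced by uniform integrability.

\emph{Proof of} (a). Let $g$ be bounded and measurable, and put $H(T)=\E[g(B)\langle\varphi,\widehat W_T\rangle^\alpha]$. This is bounded in $T$. The cocycle property gives
\[
\e^{-\lambda t}K_{0,t}\widehat W_T=\e^{-(D(T+t)-D(T))}\,\widehat W_{T+t}\circ\theta_t.
\]
Using \eqref{eq:quasi} and \eqref{eq:escape}, we obtain
\begin{equation}\label{eq:prelimit}
\begin{aligned}
\E\big[g(\theta_tB)\langle\varphi,\e^{-\lambda t}K_{0,t}V^\eps\rangle^\alpha\big]
&=\int_0^\infty\pi_\eps(T)\,\e^{-\alpha(D(T+t)-D(T))}H(T+t)\,\dif T\\
&=\int_0^\infty\pi_\eps(T)H(T)\,\dif T+o(1)\\
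&=\E\big[g(B)\langle\varphi,V^\eps\rangle^\alpha\big]+o(1).
\end{aligned}
\end{equation}
Because $q>\alpha$, \eqref{eq:stable} applies to the last expectation.

To treat the first one, write $\langle\varphi,K_{0,t}V^\eps\rangle=\sum_y(K_{0,t}^{\mathsf T}\varphi)(y)V^\eps(y)$. The kernel $K_{0,t}$ is independent of $V^\eps$. By \eqref{eq:fractional}, for every $\Lambda\subset G$,
\[
\E\Big(\sum_{y\in\Lambda}(K_{0,t}^{\mathsf T}\varphi)(y)V^\eps(y)\Big)^q\le C_q\sum_{y\in\Lambda}(p_t\varphi)(y)^q<\infty,
\]
and the same bound holds for $V$. Hence restricting the sum over $y$ to a large finite set changes the expectation by a uniformly small amount, and \eqref{eq:stable} applies to the restricted sum. Thus \eqref{eq:prelimit} becomes
\[
\E\big[g(\theta_tB)\langle\varphi,\e^{-\lambda t}K_{0,t}V\rangle^\alpha\big]=\E[g(B)L_\varphi(B)]=\E[g(\theta_tB)L_\varphi(\theta_tB)].
\]
Since $\theta_tB$ and $B$ generate the same $\sigma$-algebra, \eqref{eq:conformal} follows.

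\emph{Proof of} (b). The event that the conditional law of $\nabla\log V$ is a point mass is a $\Gamma$-invariant event of the i.i.d.\ family $B$. It therefore has probability $0$ or $1$. If (b) failed in its first assertion, we would have $\nabla\log V=U(B)$ almost surely for some measurable $U$. The same would hold if $\nabla\log W_T$ converged in probability, because $T_\eps\to\infty$ in probability by \eqref{eq:escape}. It is enough to rule out the existence of $U$.

Suppose that $U$ exists. By \eqref{eq:stable}, $\nabla\log V^\eps\to U(B)$ in probability on each edge. By \eqref{eq:cosh}, the convergence also holds in $L^2$. In terms of
\[
\delta(T)=\sum_yP(o,y)\,\E\big(\nabla\log W_T(o,y)-U(B)(o,y)\big)^2,
\]
this says that $\int\pi_\eps(T)\delta(T)\,\dif T\to0$. Fix $s>0$. Since $D$ is Lipschitz, \eqref{eq:quasi} gives $\pi_\eps(T)\le C\pi_\eps(T+s)$ with $C$ independent of $\eps$ and $T$. So $\int\pi_\eps(T)\delta(T+s)\,\dif T\to0$ as well, and therefore
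\begin{equation}\label{eq:vanish}
\int_0^\infty\pi_\eps(T)\,\Dir(\log W_{T+s}-\log W_T)\,\dif T\to0.
\end{equation}

On the other hand, integrating the upper bound in \eqref{eq:quasi} and using Jensen's inequality, we find
\[
\int_0^\infty\pi_\eps(T)\big(D(T+s)-D(T)\big)\,\dif T\ge-\frac{\eps s}{\alpha}.
\]
By Lemma~\ref{lem:increment}, the lower limit of the integral in \eqref{eq:vanish} is then at least $\gamma(|\lambda|s-\beta^4s^2/4)$. This is positive for small $s$, a contradiction.
\end{proof}

\section{Uniqueness in weak disorder}\label{sec:weak}

The ratio of two solutions is a martingale along the polymer, so its total quadratic variation is bounded. In weak disorder the polymers started from all vertices keep covering the graph, and this forces the ratio to be constant.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $Y$ be a stationary solution with speed $0$, extended to a solution $(Y_t)_{t\in\mathbf R}$ of \eqref{eq:SHE}. Let $Y'_t=W_\infty\circ\theta_t$, which solves \eqref{eq:SHE} by Lemma~\ref{lem:phases}. Put
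\[
S_t=Y_t+Y_t',\qquad \psi_t=\frac{Y_t'}{S_t}\in(0,1),\qquad Q_{s,t}(x,y)=\frac{K_{s,t}(x,y)S_s(y)}{S_t(x)}.
\]
The kernels $Q_{s,t}$ are stochastic, they compose in the same way as the $K_{s,t}$, and $\psi_t=Q_{s,t}\psi_s$. Hence $\psi_{-n}(X_n)$ is a $[0,1]$-valued martingale for the Markov chain that starts at $X_0=o$ and uses the kernel $Q_{-n-1,-n}$ at step $n$. With
\[
\eta_n(z)=\sum_yQ_{-n-1,-n}(z,y)\big(\psi_{-n-1}(y)-\psi_{-n}(z)\big)^2,
\]
we get $\sum_{n\ge1}\sum_zQ_{-n,0}(o,z)\eta_n(z)\le1$. Taking expectations and using \eqref{eq:MTP},
\begin{equation}\label{eq:energy}
\sum_{n\ge1}\E[m_n\eta_n(o)]\le1,\qquad m_n=S_{-n}(o)\sum_x\frac{K_{-n,0}(x,o)}{S_0(x)}.
\end{equation}

We claim that the variables $1/m_n$ are tight. For $L>0$, let
\[
N_n=\sum_xK_{-n,0}(x,o),\qquad N_n^L=\sum_xK_{-n,0}(x,o)\one_{\{S_0(x)>L\}},
\]
so that $m_n\ge S_{-n}(o)(N_n-N_n^L)/L$. The law of $S_{-n}(o)$ does not depend on $n$. The variable $N_n$ has the law of $W_n(o)$, so $1/N_n$ is tight by Lemma~\ref{lem:phases}. By \eqref{eq:MTP} and uniform integrability,
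\[
\sup_n\E N_n^L=\sup_n\E\big[W_n(o)\one_{\{S_0(o)>L\}}\big]\xrightarrow[L\to\infty]{}0.
\]
These three facts prove the claim.

The law of $\eta_n(o)$ does not depend on $n$. If it were not concentrated at $0$, the claim would bound the terms of the series in \eqref{eq:energy} below by a positive constant. Thus $\eta_n(o)=0$ almost surely. As $Q_{-n-1,-n}$ is strictly positive, $\psi_{-n-1}$ is constant on $G$. By stationarity so is $\psi_0$, and hence so is $Y/W_\infty$.
\end{proof}

\section{Absence of a selection at low temperature}\label{sec:lowtemp}

We will show that resampling the force on a fixed time interval changes the velocity at all later times. The following elementary lemma, proved at the end of the section, turns a gap in Jensen's inequality into a variance bound.

\begin{lem}\label{lem:jensen}
Let $\mathcal G$ be a $\sigma$-algebra and $L$ a constant. If $\E[\e^X\mid\mathcal G]=1$, $\E[\e^{2X}\mid\mathcal G]\le L$ and $\E[\e^{-X}\mid\mathcal G]\le L$, then
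\[
-\E X\le(1+L^{3/2})\big(\E\Var(X\mid\mathcal G)\big)^{1/2}.
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:noselection}]
Suppose that $\nabla\log Y=U(B)$ almost surely. By transitivity, the spectral measure of $P$ at $o$ has $1-\gamma$ as the top of its support, so $\log p_m(o,o)=-\gamma m+o(m)$. Since $\mu<-\gamma$, we can fix $m>0$ with
\[
\delta:=\log p_m(o,o)-\mu m>0.
\]
For $s>0$, define
\[
I=\log(K_{m,m+s}K_{0,m}Y)(o),\quad I'=\log(K_{m,m+s}\,p_mY)(o),\quad I''=\log(K_{m,m+s}Y)(o).
\]
Let $\mathcal G$ be generated by $Y$ and the increments of $B$ outside $[0,m]$, and put $X=I-I'$. Then $\e^X$ is an average of the exponential in \eqref{eq:FK}, over the time interval $[0,m]$, against a $\mathcal G$-measurable probability measure on paths. By (S1) and \eqref{eq:pathmoments}, $X$ satisfies the hypotheses of Lemma~\ref{lem:jensen} with $L=\e^{\beta^2m}$. (The variable $I'$ is finite. Indeed, the bound on $\E\e^{-X}$ holds uniformly when $Y$ is restricted to finite sets, and $I$ is finite.)

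Since $p_mY\ge p_m(o,o)Y$ pointwise,
\begin{equation}\label{eq:compare}
X+\delta\le(I-\mu m)-I''.
\end{equation}
By (S1) and (S3), both $I-\mu m$ and $I''$ have the law of $\log Y(o)+\mu s$. If we truncate both at $\pm N$, their difference has mean zero, and by \eqref{eq:compare} it is at least $-|X+\delta|$. Fatou's lemma now shows that the right side of \eqref{eq:compare} has nonpositive mean. Hence $\E X\le-\delta$, and Lemma~\ref{lem:jensen} gives
\begin{equation}\label{eq:condvar}
\E\Var(X\mid\mathcal G)\ge c:=\delta^2(1+L^{3/2})^{-2}.
\end{equation}
The constant $c$ does not depend on $s$.

Let $\tilde B$ be obtained from $B$ by independently resampling the increments in $[0,m]$. Let $\tilde K$ be its propagator, and put
\[
F_s=\log K_{0,m+s}Y-\log\tilde K_{0,m+s}Y.
\]
This field depends on $Y$ only through $\nabla\log Y=U(B)$, so it is a factor of $(B,\tilde B)$. Moreover, $F_s(o)$ is the difference of two conditionally independent copies of $X$ given $\mathcal G$. By \eqref{eq:condvar} and Lemma~\ref{lem:poincare},
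\begin{equation}\label{eq:persist}
\Dir(F_s)\ge2\gamma c\qquad\text{for all }s>0.
\end{equation}

On the other hand, $(\tilde B,Y)$ has the same law as $(B,Y)$, so (S3) gives
\[
\nabla F_s=U(\theta_{m+s}B)-U(\theta_{m+s}\tilde B).
\]
These two shifted forces have the same law as $B$, and they agree on $[-s,\infty)$. On each edge, $U$ can be approximated in probability by functions of the force on bounded time intervals. Thus $\nabla F_s\to0$ in probability as $s\to\infty$. The exponential moment bounds on $X$ make $(\nabla F_s)^2$ uniformly integrable. So $\Dir(F_s)\to0$, which contradicts \eqref{eq:persist}. The last sentence of the theorem follows from Lemma~\ref{lem:phases}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:jensen}]
Let $\bar X=\E[X\mid\mathcal G]$, so that $\e^{-\bar X}\le L$ by Jensen's inequality. Using $\e^z-1\le|z|(1+\e^z)$ and the Cauchy--Schwarz inequality, we get
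\[
-\bar X\le\e^{-\bar X}-1=\E\big[\e^{X-\bar X}-1\bigm|\mathcal G\big]\le(1+L^{3/2})\Var(X\mid\mathcal G)^{1/2}.
\]
Taking expectations and applying Jensen's inequality once more completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS94} S.~Aida and D.~Stroock. Moment estimates derived from Poincar\'e and logarithmic Sobolev inequalities. \emph{Math. Res. Lett.} 1 (1994).

\bibitem{AW90} M.~Aizenman and J.~Wehr. Rounding effects of quenched randomness on first-order phase transitions. \emph{Comm. Math. Phys.} 130 (1990).

\bibitem{AB05} D.~Aldous and A.~Bandyopadhyay. A survey of max-type recursive distributional equations. \emph{Ann. Appl. Probab.} 15 (2005).

\bibitem{BCK14} Y.~Bakhtin, E.~Cator, and K.~Khanin. Space-time stationary solutions for the Burgers equation. \emph{J. Amer. Math. Soc.} 27 (2014).

\bibitem{BK18} Y.~Bakhtin and K.~Khanin. On global solutions of the random Hamilton--Jacobi equations and the KPZ problem. \emph{Nonlinearity} 31 (2018).

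\bibitem{BL19} Y.~Bakhtin and L.~Li. Thermodynamic limit for directed polymers and stationary solutions of the Burgers equation. \emph{Comm. Pure Appl. Math.} 72 (2019).

\bibitem{CM94} R.~Carmona and S.~Molchanov. Parabolic Anderson problem and intermittency. \emph{Mem. Amer. Math. Soc.} 108 (1994).

\bibitem{Che26} H.~Chen. Martin boundary and invariant fields of multiplicative SHE. arXiv:2602.16126.

\bibitem{CSY03} F.~Comets, T.~Shiga, and N.~Yoshida. Directed polymers in a random environment: path localization and strong disorder. \emph{Bernoulli} 9 (2003).

\bibitem{CSZ21} C.~Cosco, I.~Seroussi, and O.~Zeitouni. Directed polymers on infinite graphs. \emph{Comm. Math. Phys.} 386 (2021).

\bibitem{DH91} F.~M. Dekking and B.~Host. Limit distributions for minimal displacement of branching random walks. \emph{Probab. Theory Related Fields} 90 (1991).

\bibitem{DS88} B.~Derrida and H.~Spohn. Polymers on disordered trees, spin glasses, and traveling waves. \emph{J. Stat. Phys.} 51 (1988).

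\bibitem{Dun20} A.~Dunlap. Existence of stationary stochastic Burgers evolutions on $\mathbf R^2$ and $\mathbf R^3$. \emph{Nonlinearity} 33 (2020).

\bibitem{DGR21} A.~Dunlap, C.~Graham, and L.~Ryzhik. Stationary solutions to the stochastic Burgers equation on the line. \emph{Comm. Math. Phys.} 382 (2021).

\bibitem{DL83} R.~Durrett and T.~Liggett. Fixed points of the smoothing transformation. \emph{Z. Wahrsch. Verw. Gebiete} 64 (1983).

\bibitem{EKMS00} W.~E, K.~Khanin, A.~Mazel, and Ya.~Sinai. Invariant measures for Burgers equation with stochastic forcing. \emph{Ann. of Math.} 151 (2000).

\bibitem{GO25} X.~Geng and C.~Ouyang. Parabolic Anderson model in hyperbolic spaces and phase transition. arXiv:2507.05530.

\bibitem{GIKP05} D.~Gomes, R.~Iturriaga, K.~Khanin, and P.~Padilla. Viscosity limit of stationary distributions for the random forced Burgers equation. \emph{Mosc. Math. J.} 5 (2005).

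\bibitem{GM83} M.~Gromov and V.~Milman. A topological application of the isoperimetric inequality. \emph{Amer. J. Math.} 105 (1983).

\bibitem{HKN26} T.~Hurth, K.~Khanin, and B.~Navarro Lameda. On global solutions to the semidiscrete stochastic heat equation. arXiv:2605.23222.

\bibitem{JM81} J.~Jacod and J.~M\'emin. Sur un type de convergence interm\'ediaire entre la convergence en loi et la convergence en probabilit\'e. \emph{S\'eminaire de Probabilit\'es XV}, Lecture Notes in Math. 850, Springer, 1981.

\bibitem{JL24} S.~Junk and H.~Lacoin. Strong disorder and very strong disorder are equivalent for directed polymers. arXiv:2402.02562.

\bibitem{Kif97} Y.~Kifer. The Burgers equation with a random force and a general model for directed polymers in random environments. \emph{Probab. Theory Related Fields} 108 (1997).

\bibitem{LN11} R.~Lyons and F.~Nazarov. Perfect matchings as IID factors on non-amenable groups. \emph{European J. Combin.} 32 (2011).

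\bibitem{LP16} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{NS97} C.~M. Newman and D.~L. Stein. Metastate approach to thermodynamic chaos. \emph{Phys. Rev. E} 55 (1997).

\bibitem{Oli21} T.~J. Oliveira. Surface growth on treelike lattices and the upper critical dimension of the KPZ class. \emph{EPL} 133 (2021).

\bibitem{Pat76} S.~J. Patterson. The limit set of a Fuchsian group. \emph{Acta Math.} 136 (1976).

\bibitem{Sab13} A.~A. Saberi. Growth models on the Bethe lattice. \emph{EPL} 103 (2013).

\bibitem{Sin91} Ya.~G. Sinai. Two results concerning asymptotic behavior of solutions of the Burgers equation with force. \emph{J. Stat. Phys.} 64 (1991).

\end{thebibliography}

\end{document}
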